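\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\tour}{tour}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}

\title{Large point sets whose polygonizations are hard to sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A polygonization of a planar point set is a simple polygon with exactly these points as vertices. Whether a uniformly random polygonization can be generated in polynomial time has been open since the 1990s. We show that this is impossible, even approximately, unless $\NP\subseteq\Ppoly$. The same holds for estimating the number of polygonizations of $M$ points within a factor $2^{M^{1-\varepsilon}}$. The hard instances, which contain aligned points, are assembled from squeezed blocks, in the manner of the joins and meets of Bouvel, F\'eray, Goaoc and Koechlin.
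\end{abstract}

\section{Introduction}

Simple polygons are among the basic inputs of geometric algorithms, and one would like to draw them at random. A \emph{polygonization} of a finite set $P\subset\mathbb Q^2$ is a simple polygon whose vertex set is $P$. We write $\pol(P)$ for the number of polygonizations of $P$. The \emph{random polygon problem} asks for a polynomial-time algorithm which, given $P$, returns each of them with probability $1/\pol(P)$.

We answer this question in the negative, under a standard complexity assumption. The proof builds large point sets from small pieces, squeezed so that they interact in a purely combinatorial way. It has three parts:
\begin{itemize}
\item We introduce a combinatorial model, called \emph{stacks}, and show that certain alignments strictly increase its growth rate (Proposition~\ref{prop:gain}).
\item We bound the number of polygonizations of a squeezed point set from below and from above in terms of stacks (Propositions~\ref{prop:lower} and~\ref{prop:upper}).
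\item As an application, we turn a $3$-colorable planar graph into a point set almost all of whose polygonizations reveal a coloring (Proposition~\ref{prop:reduction}).
\end{itemize}

\noindent
In this paper \textbf{points may be aligned}, and a polygon may have an angle $\pi$ at a vertex, as in~\cite{Epp23}. Logarithms are natural.

\subsection{Context and related work}

\paragraph{Random polygons.}
The problem was studied by Auer and Held~\cite{AH96}, who gave heuristics, and by Zhu, Sundaram, Snoeyink and Mitchell~\cite{ZSSM96}, who solved it for monotone polygons. It is on Erickson's list of open problems~\cite{Eri}, and it is the sampling side of Problem~16 of The Open Problems Project~\cite{MO01}. Markov chains are hard to set up, since the simplest local moves do not connect all polygonizations~\cite{HHH02}; see~\cite{DFOR10} for non-local ones.

\paragraph{Numbers of polygonizations.}
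The maximum of $\pol(P)$ over sets of $M$ points is between $\Omega(4.64^M)$~\cite{GNT00} and $O(54.6^M)$~\cite{SSW13}. Marx and Miltzow~\cite{MM16} count polygonizations in time $M^{O(\sqrt M)}$. In polynomial time, Eppstein~\cite{Epp23} approximates $\log\pol(P)$ within a constant factor, hence $\pol(P)$ within a factor $2^{O(M)}$. We know of no published hardness result for sampling or approximately counting polygonizations.

The closest hardness result is Eppstein's theorem that counting the triangulations of a polygon with holes is $\#\mathsf P$-complete~\cite{Epp20}. We borrow from it the idea of letting crossing segments compete for a large number of configurations. Amplifying solutions so that a sampler must find them goes back to Jerrum, Valiant and Vazirani~\cite{JVV86}. In our setting, however, there are no walls to isolate the gadgets, and being a single cycle is not a local condition.

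\paragraph{Relation to joins and meets.}
Bouvel, F\'eray, Goaoc and Koechlin~\cite{BFGK26} squeeze point sets until each of them sees the others as a single \emph{root}, or as its opposite. They then count triangulations by gluing ``weak'' triangulations, which have edges towards these two roots. This extends the sums of chains of Rutschmann and Wettstein~\cite{RW23}; see also the near-edges of Bacher and Mouton~\cite{BM10} and of Bui~\cite{Bui25}. We apply this idea to polygons. Our blocks also send edges to two opposite sides, and the direction of the root becomes a resource: a block is worth more when its neighbor lies in that direction.

\subsection{Our results}

\begin{theorem}\label{thm:main}
Assume that $\NP\not\subseteq\Ppoly$, and let $\varepsilon>0$. None of the following tasks can be performed by a randomized polynomial-time algorithm on all sets $P$ of $M$ points not contained in a line:
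\begin{enumerate}
\item[(i)] return a polygonization whose law is within total variation distance $1/2$ of the uniform law;
\item[(ii)] return a polygonization, each one having probability at most $2^{M^{1-\varepsilon}}/\pol(P)$;
\item[(iii)] estimate $\pol(P)$ within a factor $2^{M^{1-\varepsilon}}$, with probability at least $2/3$.
\end{enumerate}
\end{theorem}

\noindent
The assumption holds unless the polynomial hierarchy collapses~\cite{KL80}. By~\cite{Epp23}, the factor in~(iii) cannot be replaced by $2^{O(M)}$.

\paragraph{A reduction with unknown constants.}
We cannot compute the growth rates of our gadgets, nor prevent a polygon from mixing them. So we take as gadget a stack that is optimal, among those of a given polynomial size, when each alignment is charged a small price. Every polygonization can be cut into small stacks at little cost, so mixing gadgets gains almost nothing. What remains to be compared is the amount of alignment that a polygon uses, and we arrange that using all of it requires a $3$-coloring.

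\paragraph{Limitations.}
Our instances contain many aligned points, and the question stays open for inputs restricted to general position. Also, the optimal stack is given to the reduction as advice, which is why we assume $\NP\not\subseteq\Ppoly$ rather than $\NP\ne\mathsf{RP}$.

\section{Stacks and their tours}

This section is combinatorial. It defines stacks, compares their growth rates, and shows how to complete a partial tour.

\subsection{Stacks}

\begin{definition}
A \emph{stack} $\Sigma$ consists of non-empty finite \emph{rows} $R_1,\dots,R_\ell$, where $R_i$ lies on the line $y=i$ and all abscissas are distinct, together with a set of pairwise disjoint \emph{towers}. A tower is a sequence of consecutive rows, declared to be of one of three kinds (from bottom to top):
\[ (A,B,C),\ \text{\emph{open above}};\qquad (D,A,B),\ \text{\emph{open below}};\qquad (D,A,B,C),\ \text{open above and below}.\]
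The pair $(A,B)$ is the \emph{ladder} of the tower.
\end{definition}

The \emph{edges} of $\Sigma$ are the segments between consecutive points of a row, the segments between points of consecutive rows, and the \emph{skips}. In a tower open above, an \emph{upward skip} joins $a\in A$ to $c\in C$: it goes vertically from $a$ to the line of $B$, then straight to $c$. Symmetrically, in a tower open below, a \emph{downward skip} goes vertically from $b\in B$ to the line of $A$, then straight to a point of $D$. Two skips may share their vertical part; this is not a crossing.

A \emph{tour} of $\Sigma$ is a non-crossing path through all its points, from the leftmost to the rightmost point of $R_1$. We write $\tour(\Sigma)$ for the number of tours and $|\Sigma|$ for the number of points. These depend only on the towers and on the order of the abscissas.

At a given point an edge goes left, right, up or down, and in the last two cases it may be a skip. These six kinds, given for both edges at every point, determine a tour, since edges between two consecutive lines are matched in order. Hence $\tour(\Sigma)\le36^{|\Sigma|}$.

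Let $\Sigma^t$ consist of $t$ horizontal translates of $\Sigma$ placed side by side, with the same towers. Tours of the translates can be joined along the first row, so
\begin{equation}\label{eq:power}
\tour(\Sigma^t)\ge\tour(\Sigma)^t.
\end{equation}

\subsection{Towers increase the growth rate}

For a class $\cC$ of stacks, put $\nu(\cC)=\sup_{\Sigma\in\cC}\log\tour(\Sigma)/|\Sigma|$. Let $\cS$ be the class of all stacks, and $\cS_0$ that of stacks without towers. Let $\cS_\uparrow$ (resp.\ $\cS_\downarrow$) be the class of stacks with no tower open below (resp.\ above). The first part of the next proof is in the spirit of Kesten's pattern theorem~\cite{Kes63}.

\begin{proposition}\label{prop:gain}
We have $\nu(\cS_0)<\nu(\cS)$ and $\nu(\cS_\uparrow)=\nu(\cS_\downarrow)$.
\end{proposition}

\begin{proof}
Write $\nu_0=\nu(\cS_0)$ and $\delta=e^{-3\nu_0-1}$. Choose $\Sigma\in\cS_0$ with $\log\tour(\Sigma)\ge(\nu_0-\delta/4)|\Sigma|$. Add below $\Sigma^t$ a new first row of two points, to which every tour extends. Among the other rows, select those of one residue class modulo $3$, so that they contain at least $t|\Sigma|/3$ points.

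Take a tour, and mark $\lfloor\delta|R|\rfloor$ points in each selected row $R$, say $g$ points in total. Replace each marked point by four consecutive points $w_1,w_2,w_3,w_4$ joined by a horizontal path. Attach its two edges to $w_1$ and $w_4$ without creating a crossing, by some fixed rule.

Now turn each selected row into a ladder, sending its points alternately to the lower and to the upper line. Together with the adjacent rows it forms a tower, open on both sides (only below, for the last row). These towers are disjoint. Each horizontal path becomes a zigzag, and each edge to an adjacent row becomes an ordinary edge or a skip, so we still have a tour. Finally, replace each path $w_1w_2w_3w_4$ by $w_1w_3w_2w_4$. No crossing appears, since no skip starts at $w_2$ or $w_3$.

The resulting stack $\Sigma'$ does not depend on the tour or on the marks. Both can be recovered from the new tour, as the edges $w_1w_3$ and $w_2w_4$ are the only horizontal ones in the ladders. There are at least $\delta^{-g}$ choices of marks, and $|\Sigma'|=t|\Sigma|+2+3g$. With~\eqref{eq:power} we get
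\[ \log\tour(\Sigma')-\nu_0|\Sigma'|\ \ge\ g-\delta t|\Sigma|/4-2\nu_0 .\]
This is positive for large $t$, because $g\ge\delta t|\Sigma|/3-O(1)$.

For the second claim, reflect $\Sigma^t$ in a horizontal line, which exchanges $\cS_\uparrow$ and $\cS_\downarrow$. A tour becomes a path between the extreme points of the last row. Prolong both ends down to the first row, through new points placed far to the left and far to the right. The number of new points does not depend on $t$, and we let $t\to\infty$.
\end{proof}

If $\nu(\cS_0)<\nu(\cS_\uparrow)$, we set $(\cC^-,\cC)=(\cS_0,\cS_\uparrow)$. Otherwise we set $(\cC^-,\cC)=(\cS_\downarrow,\cS)$. In both cases $\cC^-$ consists of the stacks of $\cC$ with no tower open above, and $\nu(\cC^-)<\nu(\cC)$. We fix once and for all $\Sigma_*\in\cC$ and $\lambda>0$ with
\[ \log\tour(\Sigma_*)=(\nu(\cC^-)+2\lambda)\,|\Sigma_*|.\]

The \emph{charge} of a tower open above is $\sqrt{|A||C|}$. We let $\ch(\Sigma)\le|\Sigma|$ be the sum of these charges. For an integer $\Lambda\ge|\Sigma_*|$, put
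\begin{equation}\label{eq:mu}
\mu_\Lambda=\max_{\Sigma\in\cC,\ |\Sigma|\le\Lambda}\ \frac{\log\tour(\Sigma)-\lambda\ch(\Sigma)}{|\Sigma|},
\end{equation}
so that $\nu(\cC^-)+\lambda\le\mu_\Lambda\le\log36$. A stack attaining the maximum is \emph{$\Lambda$-optimal}.

\begin{lemma}\label{lem:charge}
A $\Lambda$-optimal stack $\Sigma$ satisfies $\ch(\Sigma)=\Omega(|\Sigma|/\log\Lambda)$.
\end{lemma}

\begin{proof}
A tour has at most $2\min(|A|,|C|)$ upward skips in a tower, so at most $2\ch(\Sigma)$ in total. Subdividing each of them by a new point on the line of $B$ gives a tour of a stack of $\cC^-$. This stack is determined by the lower ends of the skips. Hence
\[ (\nu(\cC^-)+\lambda)|\Sigma|\le\log\tour(\Sigma)\le2\ch(\Sigma)\log(\Lambda+1)+\nu(\cC^-)\big(|\Sigma|+2\ch(\Sigma)\big).\qedhere\]
\end{proof}

\subsection{Completing a partial tour}

A \emph{partial tour} of a stack is a non-crossing set of edges without cycles, in which all degrees are at most $2$. A point of degree $d$ has $2-d$ \emph{loose ends}. In the next lemma, rows may be empty at the start.

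\begin{lemma}\label{lem:repair}
Consider a partial tour of a stack with $\ell$ rows, having $b$ loose ends in the first and last rows and $a$ loose ends elsewhere. It can be turned into a tour of a stack with the same towers by $O(a\ell^2+b+\ell)$ operations. An operation adds a point (possibly in a new row), splits a point in two, or adds or deletes an edge.
\end{lemma}

\begin{proof}
The edges cut the strip between two consecutive lines into convex faces. We push the $a$ inner loose ends upwards, one line at a time, in groups. Each of them starts as a group of its own. The loose ends of a group lie on the bottom of a common face, and groups that use the same face are merged.

To advance a group, we first find a free interval on the top of its face.
\begin{itemize}
\item If the top is not a single point, choose in it an interval containing no point. If this interval is part of a horizontal edge, delete that edge.
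\item Otherwise the two sides of the face belong to edges with a common endpoint. Split this endpoint into two nearby points, one for each edge. This opens an interval.
\end{itemize}
Join the loose ends of the group, in order, to new points in the interval. These points and the loose ends just created, at most two, form the next group. They lie on a common face of the next strip. (If we separated two downward skips, the two loose ends created are one line higher, and join the group one step later.) No cycle appears. The groups never hold more than $a(2\ell+1)$ loose ends, so this takes $O(a\ell^2)$ operations.

All loose ends are now in the first or last row. On the far left, add one or two paths with one point in each row, so that the number of loose ends at the top is even. It is then even at the bottom too. Prolong each top loose end by a column of three points, on three new lines. On the highest line, join columns $1$ and $2$, columns $3$ and $4$, and so on. Do the same at the bottom. We obtain disjoint cycles, each of which contains a column.

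For each even $i$ in turn, suppose that the top columns $i$ and $i+1$ are on different cycles. Replace their two edges between the first two new lines by two horizontal edges; this merges the cycles. Afterwards all top columns are on one cycle. Do the same at the bottom. Because of the paths added on the left, a single cycle remains. Delete one of its edges on the lowest line, and join the two ends to the two points of a new first row.
\end{proof}

\section{Counting polygonizations of squeezed sets}

We now realize rows and ladders as tiny blocks in the plane. Here and in Section~\ref{sec:reduction}, the constructions use a bounded number of scales. Each scale is subject to polynomially many strict inequalities of bounded degree, and each generic choice avoids polynomially many curves of bounded degree. All coordinates can therefore be computed in polynomial time.

\subsection{Squeezing a plan}

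We measure the direction of a non-horizontal line by $dx/dy$.

\begin{definition}\label{def:plan}
A \emph{plan} is a finite set of \emph{places} in the plane, no three aligned and no two at the same height, together with a number $\kappa>0$. A place carries either a row, or a ladder and a non-horizontal direction, its \emph{axis}. If $p$ carries a ladder with $r$ points and $p'$ is another place, we require the direction of $pp'$ to differ from the axis either by at least $\kappa$ or by at most $\kappa/(10r)$. In the second case $p'$ is an \emph{upper} or a \emph{lower target} of $p$, according to its height. Targets must carry rows, and no place may be both an upper and a lower target.
\end{definition}

The \emph{squeezed set} of a plan is defined as follows, for a very small $h>0$. A row is put on a horizontal segment of length $h$ at its place. A ladder is put on two horizontal segments of length $\kappa h/2$ at its place, the upper one being the translate of the lower one along the axis, at height $h$ above it. Its $r$ points are arranged so that their projections along the axis cut the lower segment into $r+1$ equal parts, in the order of the abscissas. We call all these segments \emph{rails}. For small $h$, two properties hold.
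\begin{enumerate}
\item[(S1)] A segment from a point $a$ on the lower rail of a ladder to an upper target crosses the upper rail, within less than half a part of the translate of $a$. The symmetric statement holds for lower targets.
\item[(S2)] Except for these pairs of rails, no segment joining two rails meets a third one.
\end{enumerate}
Indeed, in (S1) the horizontal error is at most $\kappa h/(9r)<\kappa h/(4r+4)$. Towards a place that is not a target, the error exceeds the length of the rail. Rails at a third place are avoided because no three places are aligned. By (S1), edges towards targets behave exactly like skips.

Finally we add \emph{helpers}. Around each place, draw a circle that is small compared with the plan but large compared with the rails. The horizontal and vertical directions and the directions to the other places cut it into arcs, and we put two helpers on each arc. If there are $k$ rails, there are $O(k^2)$ helpers.

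\subsection{A lower bound}

An upward polygonal path through places \emph{spells} a stack if its places carry the rows and ladders of the stack in order, and in each tower the rows $C$ and $D$ are targets of the ladder.

\begin{proposition}\label{prop:lower}
Suppose that the places of a plan are covered by pairwise disjoint upward polygonal paths spelling stacks $\Sigma_1,\dots,\Sigma_b$. Then its squeezed set $P$ satisfies $\pol(P)\ge\prod_i\tour(\Sigma_i)$.
\end{proposition}

\begin{proof}
Choose a tour of each $\Sigma_i$ and draw it in $P$ with straight edges. Between two rails the edges keep their order, so by (S1) each tour remains non-crossing. Different tours follow disjoint paths and do not meet.

Extend the paths to a non-crossing spanning tree of the places. Walk around this tree and visit the helpers in the order in which they are met. This gives a simple polygon $\Gamma$ through all helpers, disjoint from the tours. Just below the lowest place of each path, $\Gamma$ has an edge between the two helpers of one arc. Delete it, and join these helpers to the two ends of the tour by non-crossing edges. The result is a polygonization of $P$, and it determines the tours.
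\end{proof}

\subsection{An upper bound}

Let $\Pi$ be a polygonization of a squeezed set. Consider families of pairwise disjoint sets of points $A_1,C_1,A_2,C_2,\dots$, where $A_i$ lies on the lower rail of a ladder, $C_i$ lies on one of its upper targets, and $\Pi$ has an edge between $A_i$ and $C_i$. The \emph{load} of $\Pi$ is the maximum of $\sum_i\sqrt{|A_i||C_i|}$ over these families.

\begin{proposition}\label{prop:upper}
Let $P$ be a squeezed set with $k$ rails and $M$ points, having no lower targets if $\cC=\cS_\uparrow$. Let $L$ be a large enough integer, assume that $M\ge k^2L^7$, and put $\Lambda=L^8$. For every $w$, the number of polygonizations of $P$ with load at most $w$ is at most
\[ \exp\Big(\mu_\Lambda M+\lambda w+O\big(M\log M/\sqrt L\big)\Big).\]
\end{proposition}

\begin{proof}
We cut a polygonization $\Pi$ into partial tours of small stacks. Put $s=L^4$.

\medskip\noindent\textbf{Blocks and bands.}
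Delete the helpers and their edges. Subdivide each edge described in (S1) by a \emph{virtual} vertex on the rail that it crosses. The resulting graph has no cycle, and has at most $2M$ vertices and $2M$ edges. Its horizontal edges join consecutive vertices of a rail, and its other edges meet the rails only at their ends.

We maintain a partition of the vertices of each rail into intervals, called \emph{blocks}. We also maintain a partition of the non-horizontal edges into \emph{bands}, each of which joins the top side of one block to the bottom side of another. The interval spanned by a band in either block is its \emph{foot}.

Initially the blocks are the rails, and a band consists of all edges between two rails. By (S2), an edge that leaves a rail between two edges of a band is trapped in the quadrilateral that they bound, so it belongs to the band. Thus two feet on the same side of a block share at most an end. After deleting $O(k^2)$ edges, such feet are disjoint, and they will remain so.

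We use two operations. To \emph{cut} a block, we divide it between two consecutive vertices and delete the edge joining them, if any. If a foot meets both parts, we may \emph{split} its band in two accordingly. The two new feet in the opposite block share at most one vertex, and deleting one edge makes them disjoint.

Call a cut \emph{large} if both parts have more than $s$ vertices. The sum of $\max(|X|-s,0)$ over all blocks $X$ never increases, and drops by $s$ at each large cut. So there will be at most $2M/s$ large cuts in all.

\medskip\noindent\textbf{Step 1: removing the branchings.}
While a block has two bands on the same side, cut it between two consecutive feet on that side. At most one band on the other side meets both parts. If the cut is large, split this band. Otherwise delete its edges at a part with at most $s$ vertices.

Consider the sum, over all sides of blocks, of the number of bands in excess of one. It is initially $O(k^2)$. Each cut lowers it by at least one, and a split raises it by at most one. So only $O(k^2)$ cuts are not large, and the process stops. It deletes $O(M/s+k^2s)$ edges and leaves $O(M/s+k^2)$ blocks.

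Each block now has at most one band on each side. Since all rails are horizontal, heights increase along bands. So the blocks form \emph{chains}, and not cycles.

\medskip\noindent\textbf{Step 2: making the chains short.}
Number the bands along each chain. Delete all the bands of one residue class modulo $L$, choosing the class with the fewest edges. This deletes at most $2M/L$ edges, and leaves chains of at most $L$ blocks.

\medskip\noindent\textbf{Step 3: making the chains narrow.}
While a block has more than $2s+1$ vertices, cut it in the middle. Propagate the cut up and down its chain: whenever a foot meets both parts, split its band and cut the next block between the two new feet. Each round starts with a large cut, and involves $O(L)$ cuts and deleted edges.

\medskip\noindent\textbf{From chains to stacks.}
A virtual vertex that has lost an edge becomes an actual point. The other virtual vertices are regarded as the bends of skips. If a block contains the bend of an upward skip, then it lies on the upper rail of a ladder, the preceding block lies on the lower rail, and the next block lies on an upper target. The case of downward skips is symmetric.

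We declare these sequences of blocks to be towers, merging two that share their ladder. By Definition~\ref{def:plan}, the towers are disjoint. In a ladder, we order the points by their projections along the axis. By (S1), each chain is then a partial tour of a stack of $\cC$, possibly with empty rows.

The loose ends created in Step~2 lie in first or last rows. There are $O(ML/s+k^2s)$ other loose ends, and $O(ML/s+k^2)$ chains. Lemma~\ref{lem:repair} turns the chains into tours of stacks $\Sigma_1,\Sigma_2,\ldots\in\cC$. Each of them has $O(sL^3)\le\Lambda$ points. The total number of operations since the beginning of the proof is at most
\[ T=O\big(L^2(ML/s+k^2s)+M/L\big)=O(M/L).\]
In particular $\sum_i|\Sigma_i|\le M+T$.

If we ignore the added points, the charges of the towers sum to at most the load of $\Pi$. The inequality
\[ \sqrt{(a+\alpha)(c+\gamma)}\le\sqrt{ac}+\sqrt{\alpha(c+\gamma)}+\sqrt{a\gamma}\]
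and Cauchy--Schwarz then give $\sum_i\ch(\Sigma_i)\le w+2\sqrt{T(M+T)}=w+O(M/\sqrt L)$.

\medskip\noindent\textbf{Counting.}
Record the blocks, the chains, the towers and all operations, including the position of each added point in the order of abscissas. This takes $O(T\log M)$ bits and determines the stacks $\Sigma_i$. Together with the tours it determines $\Pi$, since the operations can be undone. By~\eqref{eq:mu}, for a given record there are at most
\[ \prod_i\tour(\Sigma_i)\le\exp\Big(\mu_\Lambda\sum_i|\Sigma_i|+\lambda\sum_i\ch(\Sigma_i)\Big)\]
choices of tours. The proposition follows.
\end{proof}

\section{Hardness of the random polygon problem}\label{sec:reduction}

Deciding whether a planar graph is $3$-colorable is $\NP$-complete~\cite{GJS76}. This section proves the following statement.

\begin{proposition}\label{prop:reduction}
Fix $\varepsilon>0$, and let $G$ be a planar graph with $n$ vertices, $n$ large. Given advice of polynomial length depending only on $n$, one can compute in polynomial time a set $P$ of $M\ge n$ points and an integer $Z$ such that:
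\begin{enumerate}
\item[(a)] if $G$ is $3$-colorable, then $\pol(P)\ge Z$;
\item[(b)] from every polygonization of $P$, with at most $Z\exp(-2M^{1-\varepsilon})$ exceptions, a proper $3$-coloring of $G$ can be read in polynomial time.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\varepsilon<1$. If $G$ is $3$-colorable, the exceptions form a proportion at most $\exp(-2M^{1-\varepsilon})$ of all polygonizations. An algorithm for~(i) or~(ii) then finds a proper coloring with probability at least $1/3$. If $G$ is not $3$-colorable, every polygonization is an exception, so an algorithm for~(iii) distinguishes the two cases. Either way, we decide $3$-colorability in randomized polynomial time with advice. After amplification, the random bits can be included in the advice~\cite{Adl78}. Hence $\NP\subseteq\Ppoly$.
\end{proof}

\subsection{Colorings as non-crossing matchings}

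A planar graph has a \emph{visibility representation} on a grid of polynomial size, computable in polynomial time~\cite{RT86,TT86}. The vertices $v$ are disjoint vertical segments $I_v$, and each edge $uv$ is a horizontal segment that joins $I_u$ to $I_v$ and meets no other vertical segment. After slightly prolonging the $I_v$, we may put the edges at distinct heights.

Let $z_v$ and $x_v$ be the bottom and the top of $I_v$. Let $y_{v,1},y_{v,2},y_{v,3}$ be points of $I_v$ just above $z_v$, in this order. For each color $c\in\{1,2,3\}$, draw an upward polygonal path $\pi_{v,c}$ from $z_v$ to $x_v$, whose first edge is $z_vy_{v,c}$. It follows $I_v$ closely, except that along each edge $uv$ it makes a thin excursion slightly past the midpoint. The three colors use three slightly different heights for their excursions. In this way,
\begin{equation}\label{eq:conflict}
\text{for $u\ne v$, the paths $\pi_{u,c}$ and $\pi_{v,c'}$ cross if $uv$ is an edge and $c=c'$, and are disjoint otherwise.}
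\end{equation}
We choose the inner vertices of all paths distinct, and all vertices at even integer heights bounded by a polynomial in $n$. Their abscissas are generic, apart from the alignment of $z_v,y_{v,1},y_{v,2},y_{v,3}$.

We now place \emph{nodes} of two kinds, each sender having an \emph{axis} and some \emph{targets}.
\begin{itemize}
\item There is a \emph{receiver} at each inner vertex and at each $x_v$.
\item There is a \emph{sender} at $z_v$. Its axis is the line of $I_v$, and its targets are $y_{v,1},y_{v,2},y_{v,3}$.
\item For each inner vertex $a$, followed by $a'$ on its path, there is a sender slightly below $a$ on the line $aa'$. Its axis is this line, its \emph{near} target is $a$, and its \emph{far} target is $a'$.
\end{itemize}
There are as many senders as receivers, say $m$.

Consider a perfect matching of the senders to their targets. If $z_v$ is matched to $y_{v,c}$, then by induction all further senders along $\pi_{v,c}$ take their far target. On the other two paths of $v$, they all take their near target. So perfect matchings correspond to assignments of colors. The \emph{links} of a matching are the segments from the senders to their matched targets.

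A far link passes through the near target of its sender. We remove these contacts by arbitrarily small \emph{displacements}. First move each inner receiver down along the path edge that enters it. It is then strictly on the same side of the axis of its own sender as this edge. Next move $y_{v,1}$, and then $y_{v,2}$, towards its own sender, each time by a much smaller amount. Each of them is then on the same side as its sender of the longer links from $z_v$. By~\eqref{eq:conflict}, the links of a proper coloring are now pairwise disjoint.

\subsection{Routing strands through the links}

We need to extend the links to long upward paths, using further nodes that do not depend on the coloring.

Consider the horizontal lines at integer heights, from just below to just above the drawing. On each of them, put a \emph{station} between any two consecutive points where the paths $\pi_{v,c}$ meet it, and one more at each end (at least one in all). Add a first station below everything and a last station above everything. The stations avoid all axes. Let $N$ be $m$ plus the number of stations. Replace each station by $N$ nodes, called \emph{relays}, on a very short segment of very small positive slope.

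\begin{lemma}\label{lem:routing}
For every proper coloring, the nodes can be covered by $N$ disjoint upward polygonal paths, called \emph{strands}, that go from the first station to the last and contain all the links.
\end{lemma}

\begin{proof}
At first we treat stations as points. The chosen paths $\pi_{v,c}$ cut each strip between consecutive lines into convex cells. Each cell has stations on its bottom and on its top. Join them by a non-crossing spanning tree whose edges go from bottom to top. Join the first and the last station to all stations of the nearest line.

We now attach a \emph{wire} to each sender and each receiver. A sender lies near the top of a cell, and we join it to a station on the bottom of this cell. A receiver lies near the bottom of a cell, and we join it to a station on the top of this cell. If a link passes next to the receiver, we use the cell on the side of the receiver.

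Wires can be drawn without crossings. Indeed, two consecutive stations on one side of a cell have a common neighbor in its tree. A node beyond all the stations of its side is joined to the corresponding extreme station of the other side. Moreover, since vertices have even heights, all wires of a cell start from the same side.

For each station, choose an upward path through it that goes from the first station to the last and uses only stations. For each link, choose such a path that uses the link and its two wires, and otherwise only stations. This gives $N$ paths in a plane graph. At every station, reconnect the incoming and the outgoing edges in left-to-right order.

A station is used by $f$ paths, with $1\le f\le N$. Give one relay to each of the first $f-1$ paths, in order, and let the last path run through all remaining relays.
\end{proof}

\subsection{Filling the nodes with an optimal stack}

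Let $L$ and $t$ be integers, polynomial in $n$, to be fixed later, and put $\Lambda=L^8$. The advice consists of a $\Lambda$-optimal stack $\Sigma$ and of the number $\tour(\Sigma)$.

\paragraph{Slices.}
Put $\eta=1/(8m^2)$. Sort the towers of $\Sigma$ that are open above into $O(m^2\log\Lambda)$ classes, within which the ratio $|A|/|C|$ varies by a factor at most $1+\eta$. Call \emph{long} the towers of the class with the largest total charge. Say there are $q-1\ge1$ of them. Let $Q$ be their total charge, and let $S_A$ and $S_C$ be the total sizes of their rows $A$ and $C$. Lemma~\ref{lem:charge} and the condition on the ratios give
\begin{equation}\label{eq:Q}
Q=\Omega\Big(\frac{|\Sigma|}{m^2\log^2\Lambda}\Big)\qquad\text{and}\qquad\sqrt{S_AS_C}\le\sqrt{1+\eta}\;Q .
\end{equation}
Cut $\Sigma^t$ just above the row $C$ of each long tower. This gives \emph{slices} numbered $1,\dots,q$, the last of which may be empty.

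\paragraph{The contents of the nodes.}
Put $q$ copies of the construction of the last two subsections one above the other, with generic horizontal shifts. Add a sequence of $q-1$ nodes below each relay of the lowest station, and another above each relay of the highest station. The nodes receive the following contents:
\begin{itemize}
\item a relay contains all the slices;
\item a sender contains all the slices, without the rows $C$ of the long towers;
\item a receiver contains these rows $C$;
\item counting upwards, the $i$th node of a lower sequence contains the slices $1,\dots,i$, and the $i$th node of an upper sequence contains the slices $i+1,\dots,q$.
\end{itemize}
Every row of $\Sigma^t$ occurs the same number of times, say $b$. We have $b\le n^{O(1)}q$, with an absolute constant in the exponent.

\paragraph{The plan.}
Inside a node, in local coordinates, slice $j$ is a tiny upward chain of places near the point $(j,0)$. The places of a tower lie on a common line, which gives its axis. In a sender, the axes of the long towers are parallel to the axis of the sender. All other choices are generic. Thus the axis of a ladder meets only the following \emph{intended} targets: the rows of its own tower in the same node and, for a long tower in a sender, the targets of that sender.

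Choose $\kappa$ so that, from each ladder, the directions to all other nodes and to all other places of its own node differ from the axis by at least $2\kappa$, intended targets excepted. Next perform the displacements, shrink the contents of each node to a tiny size, and perturb the places generically. If these changes are small enough, we get a plan whose targets are exactly the places in the intended ones. Let $P$ be its squeezed set, with $k$ rails and $M$ points. Then $M=bt|\Sigma|+O(k^2)$, and $k$ does not depend on $t$. We set
\[ Z=\tour(\Sigma)^{bt}\qquad\text{and}\qquad w_0=bt\ch(\Sigma).\]
Since $\Sigma$ is $\Lambda$-optimal,
\begin{equation}\label{eq:Z}
\log Z=\mu_\Lambda\,bt|\Sigma|+\lambda w_0 .
\end{equation}

\begin{lemma}\label{lem:yes}
If $G$ is $3$-colorable, then $\pol(P)\ge Z$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:routing} in each of the $q$ copies. Connect the strands in order from one copy to the next, and prolong them through the lower and upper sequences.

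Along a link, join the ladder of each long tower to its row $C$ in the receiver, which is one of its targets. Now regard the two nodes of each link as a single one. Join the top of slice $j$ in each node to the bottom of slice $j+1$ in the next node of the strand. All these segments respect the left-to-right order of the slices, so they do not cross.

The places are thus covered by $b$ disjoint upward paths, each of which spells $\Sigma^t$. We conclude by Proposition~\ref{prop:lower} and~\eqref{eq:power}.
\end{proof}

\subsection{Reading a coloring from a polygonization}

Let $\Pi$ be a polygonization of $P$. A sender and one of its targets form an \emph{active} pair if $\Pi$ has an edge between these two nodes. Suppose that, in one of the $q$ copies, the active pairs contain a perfect matching. Then edges of $\Pi$ follow closely all edges of the corresponding paths $\pi_{v,c}$. As $\Pi$ has no crossing, \eqref{eq:conflict} shows that the coloring is proper. Such a matching can be found in polynomial time. We call $\Pi$ \emph{exceptional} if no copy has one.

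\begin{lemma}\label{lem:no}
An exceptional polygonization has load at most $w_0-qtQ/(16m)$.
\end{lemma}

\begin{proof}
Take a family $(A_i,C_i)$ as in the definition of the load. A tower that lies within one node contributes at most its charge, by Cauchy--Schwarz. These charges sum to $w_0-qmtQ$. It remains to bound the contribution of the long towers in the senders of one copy.

By Hall's theorem, there is a set $U$ of $a$ senders whose active pairs reach at most $a-1$ receivers. The sets $C_i$ associated with $U$ thus have $\beta tS_C$ points in total, for some real $\beta\le a-1$. Apply Cauchy--Schwarz separately to $U$ and to the other senders. The contribution of the copy is at most
\[ t\sqrt{S_AS_C}\,\Big(\sqrt{a\beta}+\sqrt{(m-a)(m-\beta)}\Big)\le t\sqrt{S_AS_C}\,\Big(m-\tfrac12\big(\sqrt a-\sqrt\beta\big)^2\Big)\le t\sqrt{S_AS_C}\,\Big(m-\frac1{8m}\Big).\]
By~\eqref{eq:Q} and the choice of $\eta$, this is at most $tQ\,(m-1/(16m))$. We sum over the $q$ copies.
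\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Part~(a) is Lemma~\ref{lem:yes}. We will take $L$ polynomial in $n$ and $t\ge k^2$, so that $M\le n^{O(1)}qt|\Sigma|$. By~\eqref{eq:Q}, there is then an absolute integer constant $d$ such that, for large $n$,
\[ \frac{qtQ}{16m}\ge\frac M{n^d}.\]
Take $L=n^{2d+2}$. This fixes $\Sigma$ and $k$. Next choose $t\ge k^2$, polynomial in $n$, such that $M\ge k^2L^7$ and $M^\varepsilon\ge n^{d+1}$. Then $\log M=O(\log n)$. By Proposition~\ref{prop:upper}, Lemma~\ref{lem:no} and~\eqref{eq:Z}, the number of exceptional polygonizations is at most
\[ Z\exp\Big(-\frac{\lambda M}{n^d}+O\Big(\frac{M\log n}{n^{d+1}}\Big)\Big)\le Z\exp\big(-2M^{1-\varepsilon}\big)\]
for large $n$. This proves~(b).
\end{proof}

\end{document}
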